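# The Complexity of Min-Max Optimization with Lazy Hessians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much can be saved in convex-concave minimax optimization by computing Hessians rarely. Suppose that a gradient or a Hessian-vector product costs 1 and a full Hessian costs $m$. Let the Hessian be $\rho$-Lipschitz on a product of compact convex sets of diameter $D$, and put $Q=\rho D^3/\epsilon$. We prove that the dimension-free cost of finding an $\epsilon$-saddle point with a randomized algorithm is
$$m^{o(1)}\big(m+m^{19/35}Q^{2/5}\big).$$
The upper bound improves on $m+m^{2/3}Q^{2/3}$, the cost of the lazy extra Newton method, and on $mQ^{2/5}$, the cost of the optimal non-lazy method. The lower bound $\Omega(m+m^{19/35}Q^{2/5})$ holds for all randomized algorithms. The algorithm rests on an inequality that bounds the change of the mixed second derivatives along a ray by the curvature on that ray.

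## 1 Introduction

Our subject is the problem
$$\min_{x\in X}\max_{y\in Y}f(x,y),\tag{1}$$
where $X,Y$ are compact convex sets and $f$ is convex-concave with a Lipschitz Hessian.

When every query returns a Hessian, the complexity of (1) is known. The Newton proximal extragradient method (NPE) of Monteiro and Svaiter (2012) needs $\tilde O(Q^{2/3})$ queries. Chen et al. (2025b) lowered the exponent to $4/7$. H. Zhang et al. (2026) reached $\tilde O(Q^{2/5})$, and X. Zhang et al. (2026a) removed the logarithms. The exponent $2/5$ is optimal (Chen et al., 2026; Li et al., 2026).

This count ignores that a Hessian is much more expensive than a gradient. Doikov et al. (2023) therefore proposed to reuse one Hessian for $m$ iterations. Chen, Liu and Zhang (2025a) brought the idea to unconstrained minimax problems, where their method LEN has cost $O(m+m^{2/3}Q^{2/3})$. For convex minimization, X. Zhang et al. (2026b) recently showed that the optimal cost is $\tilde\Theta(m+m^{1/7}Q^{2/7})$. We answer the same question for (1). The optimal cost $\mathcal C(m,Q)$ is defined in Section 3.

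**Theorem 1.1.** *There is an absolute constant $c_*>0$, and for each $\zeta>0$ a constant $C_\zeta$, such that for all $m\ge1$ and $Q>0$,*
$$c_*\big(m+m^{19/35}Q^{2/5}\big)\le\mathcal C(m,Q)\le C_\zeta\,m^{\zeta}\big(m+m^{19/35}Q^{2/5}\big).$$

The proof has two parts (see also Table 1).

- A strongly-convex-strongly-concave problem with second-order condition number $\kappa$ can be solved with $\kappa^{o(1)}$ Hessians and $\kappa^{7/8+o(1)}$ cheap queries. An outer loop turns this into the upper bound (Section 4).
- With $K$ Hessians and $N\ge K$ cheap queries, no randomized algorithm can guarantee a duality gap below order $\rho D^3N^{-8/7}K^{-19/14}$ (Section 5).

**Table 1.** Cost of an $\epsilon$-saddle point, for $Q\ge1$.

| | Source | Cost |
|---|---|---|
| Upper bounds | NPE (Monteiro and Svaiter, 2012) | $\tilde O(mQ^{2/3})$ |
| | LEN (Chen et al., 2025a) | $O(m+m^{2/3}Q^{2/3})$ |
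| | X. Zhang et al. (2026a) | $O(mQ^{2/5})$ |
| | **Theorem 4.2** | $m^{o(1)}(m+m^{19/35}Q^{2/5})$ |
| Lower bounds | Li et al. (2026) | $\Omega(Q^{2/5})$ |
| | X. Zhang et al. (2026b), deterministic | $\Omega(m+m^{1/7}Q^{2/7})$ |
| | **Theorem 5.1** | $\Omega(m+m^{19/35}Q^{2/5})$ |

**Notations.** We write $\|\cdot\|$ for Euclidean and operator norms, $\|u\|_G^2=u^\top Gu$, and $\mathbb B(p,r)$ for a closed ball. The two blocks of $v\in X\times Y$ are $v_x$ and $v_y$.

## 2 Related Works and Technical Challenges

**Lazy Hessians in minimization.** X. Zhang et al. (2026b) use convexity to bound the Hessian on a sublevel set by the Hessian at the snapshot. To do so they minimize a weighted sum of dilations of the objective. Our function $g$ in (3) is also a sum of dilations. Their lower bound uses a chain in which a gradient reveals one coordinate and a Hessian reveals one block, and so does ours.

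**Challenges in minimax problems.** The snapshot does not control the Hessian of a convex-concave function, because the mixed derivatives can change by much more than the curvature at either endpoint. We show that such a change must be accompanied by curvature somewhere along the connecting ray (Lemma 4.1). The algorithm uses this curvature as a metric. The metric is a sum of many Hessians, so linear systems in it require a randomized recursive solver.

A hard instance must switch on a long bilinear chain while remaining convex-concave and hiding the chain from Hessian queries. We use a cubic damping term that is convex-concave on decreasing sequences. The usual robust zero-chains do not apply, since our chain is linear within each block. We mask it with a small random polynomial instead.

**Borrowed tools.** The following ideas come from earlier work.

- The inner loop combines optimistic follow-the-regularized-leader (Rakhlin and Sridharan, 2013) with ball subproblems (Carmon et al., 2020).
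- The linear solver uses recursive preconditioning (Spielman and Teng, 2014) and leave-one-out stability (Bousquet and Elisseeff, 2002).
- The outer loop is a variant of the accelerated Halpern iterations of H. Zhang et al. (2026) and X. Zhang et al. (2026a).
- The likelihood-ratio argument adapts that of Simchowitz et al. (2018) for spiked matrices.

## 3 Preliminaries

**Assumption 3.1.** The sets $X,Y$ are known, compact and convex, and $Z=X\times Y$ has diameter at most $D$. The function $f$ is $C^2$ near $Z$ and convex-concave on $Z$. Its Hessian is $\rho$-Lipschitz on $Z$.

We assume no bound on the size of the Hessian. Let $F=(\nabla_xf,-\nabla_yf)$ be the saddle operator of $f$, and split $\nabla F=S+A$ into its symmetric and skew parts. Both are $\rho$-Lipschitz. After restricting to the affine hulls of $X$ and $Y$, we have $S=\mathrm{diag}(\nabla^2_{xx}f,-\nabla^2_{yy}f)\succeq0$ on $Z$.

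**Assumption 3.2.** A *cheap query* at $z\in Z$ returns $f(z)$, $\nabla f(z)$ and one product $\nabla^2f(z)u$. It costs 1. A *Hessian query* also returns $\nabla^2f(z)$ and costs $m$. All other computation is free.

As in Chen et al. (2025a), a Hessian-vector product is thus priced like a gradient. Two cheap queries give $S(z)u$ and $A(z)u$.

**Definition 3.1.** A point $(x,y)\in Z$ is an *$\epsilon$-saddle point* if $\mathrm{Gap}(x,y):=\max_{y'}f(x,y')-\min_{x'}f(x',y)\le\epsilon$. The cost $\mathcal C(m,Q)$ is the least budget within which a randomized algorithm finds such a point with probability at least $2/3$. It must do so on every instance with $\rho D^3/\epsilon\le Q$, in every dimension.

For an operator $H$ on a compact convex set $W$, define the *residual*
$$\mathrm{res}(w;H,W)=\max_{v\in W}\langle H(w),w-v\rangle .$$
A point of $W$ *solves* $\mathrm{VI}(H,W)$ if its residual is zero. Convex-concavity gives $\mathrm{Gap}(z)\le\mathrm{res}(z;F,Z)$.

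## 4 Algorithms and Convergence Analysis

Section 4.1 shows how to move towards the solution using a single Hessian, and Section 4.2 implements this step. Sections 4.3 and 4.4 assemble the full method. Proofs are in the appendix.

### 4.1 One step with a single Hessian

In Sections 4.1 and 4.2 we normalize as follows. We have $\rho=1$, and $Z'\subseteq Z$ is a compact convex set of diameter at most 1 that contains 0. The matrix $\nabla F(0)$ is known. The function $f$ is $\mu$-strongly-convex-strongly-concave with $\mu\le2^{-8}$, and
$$\mathrm{res}(0;F,Z')\le\mu.\tag{2}$$
Let $z^*$ solve $\mathrm{VI}(F,Z')$, and put $E(w)=\langle F(w),w\rangle+\mu$. By (2) and monotonicity, $E\ge0$ on $Z'$.

Fix $\theta\in[\mu,1/10]$ and an integer $I\ge1$, which we treat as a constant. Set
$$c=\mu^{1/8},\qquad r=c^2,\qquad\beta=c^{-1/I},\qquad\sigma_i=\beta^{-i}\quad(0\le i\le I).$$
Let $J=\lceil1/(\theta c)\rceil$. Choose $1=s_0>\dots>s_J=c$ with $1/s_j$ equally spaced, so the spacing lies in $[\theta/4,\theta]$. Let $\gamma_i$ be the measure that puts weight $\sigma_i/s$ on each point $s=c(1+\sigma_i)^j\le1$, $j\ge0$. Define
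$$\omega=12\sum_{j=0}^J\delta_{s_j}+\sum_{i<I}\gamma_i .$$
The *mass* of a measure $\nu$ on $[c,1]$ is $|\nu|=\int s\,d\nu$. Summing the series gives
$$\ell:=|\omega|=\Theta\big(\theta^{-1}\log(1/c)\big),\qquad\int s^{-1}d\omega=O(\theta^{-1}c^{-2}).$$
Put $\Lambda=10\ell$ and $\lambda=\Lambda c^2$. Put $\eta=\theta^2c^2/C_1$, where the constant $C_1\ge1$ is chosen so that $\eta\int s^{-1}d\omega\le\theta$.

Given a center $p\in Z'$, define
$$W=Z'\cap\mathbb B(p,r),\qquad S_s=S(sp),\qquad A_s=A(sp),\qquad P_\nu=\int S_s\,d\nu,$$
$$B=A_1-A_c,\qquad M=P_\omega+\tfrac\lambda2\mathrm{Id}.$$
The unknown skew matrix $B$ may have norm of order 1. The next lemma shows that on feasible directions it is dominated by $M$, up to a small additive term.

**Lemma 4.1.** *Let $w_1,w_2,w_3\in W$, $\Delta=w_2-w_1$ and $\Delta'=w_3-w_2$. Then*
$$\langle B\Delta,\Delta'\rangle\ge-\tfrac14\|\Delta\|_M^2-\tfrac14\|\Delta'\|_M^2-\theta\sum_{i=1}^3E(w_i).$$

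We would like to use $M$ as a regularizer, but $\|z^*-p\|_M$ can be large. We therefore use a nonlinear function with almost the same Hessian on $W$:
$$g(z)=\int s^{-2}f(sz)\,d\omega,\qquad h_a(v)=g(v_x,a_y)-g(a_x,v_y).\tag{3}$$

Let $t_0=1$ and $t_k=t_{k-1}+\tau_k$. Take $\tau_k=\eta t_{k-1}$ until $t_k\ge\mu^{-2}$, and then $\tau_k=\tau_{k-1}/2$ until $\tau_k\le1$. This defines $n=O(\eta^{-1}\log(1/c))$ steps.

**Algorithm 1: Cut$(p)$.**

1. Let $w_0=a_0$ solve the VI on $W$ for the linearization at 0 of the saddle operator of $g$.
2. For $k=1,\dots,n$, find $w_k\in W$ with the following property. Put $a_k=(t_{k-1}a_{k-1}+\tau_kw_k)/t_k$ and $\Delta_k=w_k-w_{k-1}$, and define
$$\Phi_k(v)=\sum_{i=1}^k\tau_i\langle F(w_i),v-w_i\rangle+\eta t_k\Big(h_{a_k}(v)+\frac\lambda2\|v-p\|^2\Big),$$
$$\Psi_k(v)=\Phi_k(v)-\tau_k\langle B\Delta_k,v-w_k\rangle .$$
We require $\langle\nabla\Psi_k(w_k),v-w_k\rangle\ge-\eta t_k\mu^2$ for all $v\in W$.
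3. Return a minimizer $p^+$ over $W$ of $v\mapsto\big\langle\sum_k\tau_kF(w_k)+\eta t_n\nabla h_{a_n}(w_n),\,v\big\rangle$.

**Lemma 4.2.** *Let $u=(1-5\theta)z^*$. There is $\delta_0=O(\sqrt{\theta\log(1/c)}+r)$ such that, whenever $\|p-z^*\|\ge\delta_0$,*
$$\|p^+-u\|^2\le\|p-u\|^2-r^2.$$

### 4.2 Implementation details and cost

Each step of Algorithm 1 is nearly an affine VI with matrix $M+S_1+A_c$. One product with $M$ already takes about $1/c$ queries, and $M$ has condition number about $c^{-2}$ relative to its known part. Nevertheless, the whole VI can be solved at nearly the price of one product. Here $\tilde O$ hides powers of $\log(1/c)$.

**Lemma 4.3.** *For every fixed $a>0$, each step of Algorithm 1 can be carried out with $\tilde O(\theta^{-1}c^{-1-1/I})$ cheap queries and no further Hessian. The failure probability is at most $c^a$.*

We need about $c^{-4}$ cuts, each with about $c^{-2}$ steps of cost about $c^{-1}$. The total is $c^{-7}=\mu^{-7/8}$.

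### 4.3 Strongly-convex-strongly-concave problems

Continuation in the regularization supplies condition (2), and recursion on the diameter gives high accuracy.

**Theorem 4.1 (SC-SC setting).** *Let $f$ satisfy Assumption 3.1 and be $\mu$-strongly-convex-strongly-concave. Let $Z'\subseteq Z$ be compact and convex with diameter at most $R$, and let $\kappa\ge\max\{2,\rho R/\mu\}$. For fixed $\zeta,a>0$, a randomized algorithm finds $w$ with $\mathrm{res}(w;F,Z')\le\kappa^{-a}\mu R^2$. In expectation it makes $O(\kappa^{7/8+\zeta})$ cheap queries and $O(\kappa^\zeta)$ Hessian queries.*

### 4.4 Convex-concave problems

Set $\kappa=2m^{8/7}$, $T=\lceil(20Q/\kappa)^{2/5}\rceil$ and $R_0=D/\sqrt T$. Set $b_k=\alpha k^2$ with $\alpha=\kappa/(8\rho R_0)$.

**Algorithm 2.** Start from any $z_0=v_0\in Z$. For $k=0,\dots,T-1$:

1. Put $\eta_k=1-b_k/b_{k+1}$ and $H_k(v)=b_{k+1}F(z_k+\eta_k(v-z_k))+v-z_0$.
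2. For $R=R_0,2R_0,4R_0,\dots$, use Theorem 4.1 to find $w$ with $\mathrm{res}(w;H_k,Z\cap\mathbb B(v_k,R))\le R_0^2/16$. Stop as soon as $\|w-v_k\|\le R/2$.
3. Set $v_{k+1}=w$ and $z_{k+1}=z_k+\eta_k(w-z_k)$.

**Theorem 4.2 (C-C setting).** *Under Assumptions 3.1 and 3.2, Algorithm 2 always returns $z_T$ with $\mathrm{res}(z_T;F,Z)\le\epsilon$. For every fixed $\zeta>0$, its expected cost is $O\big(m^\zeta(m+m^{19/35}Q^{2/5})\big)$.*

With Markov's inequality, this gives the upper bound in Theorem 1.1. For an unconstrained problem, one runs the method on a product of balls and obtains the gap restricted to those balls.

## 5 The Lower Bound

The symbols introduced in this section are independent of those in Section 4. Fix integers $q\ge2$ and $K\ge1$, and put
$$n=q^7,\qquad l=q^3,\qquad T=10Kn,\qquad\delta=c_0/(qK),$$
where $c_0>0$ is a small absolute constant. Let
$$\Sigma=\{x\in\mathbb R^T:1\ge x_1\ge\dots\ge x_T\ge0\}.$$

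Define blocks $\mathcal B_j=\{(j-1)n+1,\dots,jn\}$ and, for $1\le j<10K$, windows $\mathcal W_j=\{jn,\dots,(j+1)n\}$. For an interval $\mathcal W$, let
$$b_{\mathcal W}(x,y)=\sum_{i,i+1\in\mathcal W}(x_iy_{i+1}-x_{i+1}y_i).$$

In the next formula, entries are renumbered $1,\dots,n+1$ within $\mathcal W_j$ and are read as zero outside it. The number $\bar y$ is the mean of $y$ over $\mathcal B_j$. Define
$$e_j(x,y)=\bar y\sum_{i\in\mathbb Z}(x_i-x_{i+1})^2+q^{-2}\Big(2\bar y\sum_{i=1}^lx_i^2+\sum_iy_i\chi_i(x)\Big),$$
$$\chi_i(x)=\frac1l\sum_{k=1}^l\big(x_{i+k}^2-x_ix_{i-k}\big).$$

Fix three smooth functions on $[0,\infty)$:

- $\phi$, with values in $[0,1]$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$;
- $\psi$, with values in $[0,1]$, equal to 1 on $[0,2]$ and to 0 on $[3,\infty)$;
- a convex $\Omega$ that vanishes near 0, has compactly supported $\Omega''$, and satisfies $\Omega''(t)\ge1$ and $\Omega'(t)\ge t$ on $[1,3]$.

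With $\xi_j=\|x_{\mathcal B_j}\|/(\delta\sqrt n)$ and $\xi_j'=\|y_{\mathcal B_j}\|/(\delta\sqrt n)$, let
$$f_j=\big(1-\phi(\xi_j)\phi(\xi_j')\big)b_{\mathcal W_j}+\psi(\xi_j)^2\psi(\xi'_j)^2\,\frac{e_j(x,y)-e_j(y,x)}{\delta}+C_0q\delta^2\big(\Omega(\xi_j)-\Omega(\xi_j')\big),$$
$$\bar f=b_{\mathcal B_1}-x_1+y_1+\sum_jf_j .$$
The first term of $f_j$ switches on the next piece of the chain once block $j$ is reached. The other two terms preserve convex-concavity during the switch.

**Lemma 5.1.** *For suitable absolute constants $C_0$ and $c_0$, the smooth function $\bar f$ has the following properties.*

1. *On $\Sigma\times\Sigma$, we have $\nabla^2_{xx}\bar f\succeq0\succeq\nabla^2_{yy}\bar f$ and $\|\nabla^3\bar f\|=O(qK/\sqrt n)$.*
2. *Let $x,y\in\mathbb R^T$ vanish beyond index $k$. Then every first partial derivative with an index above $k+1$ vanishes at $(x,y)$. So does every second partial derivative with an index above $k+2n$.*
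3. *Let $\bar F$ be the saddle operator of $\bar f$. For $(x,y)\in\Sigma\times\Sigma$,*
$$\langle\bar F(\mathbf1,\mathbf1),(x,y)-(\mathbf1,\mathbf1)\rangle\ge\tfrac32-x_T-y_T .$$

**Theorem 5.1.** *For all integers $N\ge K\ge1$ and all $\rho,D>0$, there are polytopes $X=Y$ with the following property. For every randomized algorithm making at most $N$ cheap queries and $K$ Hessian queries, there is a polynomial $f$ satisfying Assumption 3.1 on which, with probability at least $1/2$, the output has*
$$\mathrm{Gap}\ge c_1\,\rho D^3\,(N/K)^{-8/7}K^{-5/2}.$$
*Here $c_1>0$ is an absolute constant. If no Hessian query is allowed, the same holds with a quadratic $f$ and an arbitrarily large gap.*

A budget $\mathcal C<m$ allows no Hessian, so it fails. A budget $\mathcal C\ge m$ allows $K=\lfloor\mathcal C/m\rfloor$ and $N=\lfloor\mathcal C\rfloor$, so $N/K\le2m$. Success then requires $(\mathcal C/m)^{5/2}=\Omega(Qm^{-8/7})$. This is the lower bound in Theorem 1.1.

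## 6 Conclusion and Future Works

For convex-concave problems on compact convex sets, the optimal exponent of $m$ is $19/35$. Thus lazy Hessians save a factor $m^{16/35}$, compared with $m^{6/7}$ in convex minimization.

The result has limits. It counts oracle calls only, and the factor $m^{o(1)}$ remains. The hard instance uses a special polytope in a very large dimension. Smaller costs may be possible on balls, without constraints, or when $m$ is comparable to the dimension. Lemma 4.3 uses random sampling, and we do not know whether a deterministic method attains $19/35$.

## A A Useful Lemma

**Lemma A.1.** *Let $w^*$ solve $\mathrm{VI}(H,W)$.*

*(a) Suppose $H$ is $G$-strongly monotone, that is, $\langle H(v)-H(w),v-w\rangle\ge\|v-w\|_G^2$. Then $\|w-w^*\|_G^2\le\mathrm{res}(w;H,W)$.*

*(b) Let $H=H_0+U$, where $H_0$ is $\lambda$-strongly monotone and $U$ is $L$-Lipschitz. Given $\tilde w\in W$, let $w$ solve $\mathrm{VI}(H_0+U(\tilde w),W)$. Then*
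$$\|w-w^*\|\le(L/\lambda)\|\tilde w-w^*\|,\qquad\mathrm{res}(w;H,W)\le L\|w-\tilde w\|\operatorname{diam}W.$$

*Proof.* For (a), use $\langle H(w^*),w-w^*\rangle\ge0$. For the first bound in (b), add the variational inequalities of $w$ and $w^*$. For the second, note that $H(w)$ differs from $H_0(w)+U(\tilde w)$ by $U(w)-U(\tilde w)$. ∎

We call the map $\tilde w\mapsto w$ a *frozen step*. If $H_0$ is known, it needs one evaluation of $U$.

## B Proof of Lemma 4.1

Let $s'=s_j$, $s=s_{j+1}$, and $\theta_1=1/s-1/s'\le\theta$. Write $F_s(w)=F(sw)/s$ and $\varphi_s(w)=\langle F(sw),w\rangle$. For $v,w\in W$,
$$s'v-sw=(s'-s)v+s(v-w)=(s'-s)w+s'(v-w).$$
Insert these two expressions into $\langle F(s'v)-F(sw),s'v-sw\rangle\ge0$ and divide by $ss'$:
$$\theta_1\big(\varphi_{s'}(v)-\varphi_s(w)\big)+\langle F_{s'}(v)-F_s(w),v-w\rangle\ge0.\tag{4}$$

Sum (4) over $(w,v)=(w_1,w_2),(w_2,w_3),(w_3,w_1)$. The edge vectors $d_1,d_2,d_3$ sum to zero, so constants in $F_s$ and $F_{s'}$ cancel.

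On $W$, the Jacobian of $F_s$ is within $sr$ of $S_s+A_s$, and similarly for $s'$. Replacing both operators by the corresponding affine maps based at $w_1$ changes the sum by at most $12s'r(\|\Delta\|^2+\|\Delta'\|^2)$. For the affine maps, the sum of the inner products equals
$$\tfrac12\sum_{i=1}^3\|d_i\|^2_{S_s+S_{s'}}+\langle(A_{s'}-A_s)\Delta,\Delta'\rangle .$$

Now sum over $j$. The skew terms telescope to $\langle B\Delta,\Delta'\rangle$. The $\varphi$ terms telescope to $\theta_1\sum_i(\varphi_1-\varphi_c)(w_i)$. This is at most $\theta\sum_iE(w_i)$, because $\varphi_c(w)\ge\langle F(0),w\rangle\ge-\mu$.

The remaining terms are at most $\frac14(\|\Delta\|_M^2+\|\Delta'\|_M^2)$. This follows from $\sum_jS_{s_j}\preceq P_\omega/12$, from $12r\sum_js_j\le r\ell\le\lambda/8$, and from $\sum_i\|d_i\|_G^2\le3(\|\Delta\|_G^2+\|\Delta'\|_G^2)$ for any $G\succeq0$. ∎

## C Proof of Lemma 4.2

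**Properties of $h$.** The function $h_a(v)$ is convex in $v$ and concave in $a$, and $h_a(a)=0$. For $a,v\in W$, the Lipschitz condition gives
$$\|\nabla^2h_a(v)-P_\omega\|\le2r\ell.\tag{5}$$

Fix $a\in Z'$ and $s\in[c,1]$. The function $v\mapsto f(v_x,sa_y)-f(sa_x,v_y)$ is convex, and its value at any $v$ is at most $\langle F(v),v-sa\rangle$. It is therefore at most $s\mu$ at $v=0$, by (2), and at most 0 at $v=z^*$. Hence it is at most $s\mu$ at $v=su$, which lies between these two points. Integrating against $s^{-2}d\omega$ gives
$$\eta h_a(u)\le\theta\mu.\tag{6}$$

**The values $\Psi_k(w_k)$.** Concavity in $a$ gives $t_kh_{a_k}(w_k)\ge t_{k-1}h_{a_{k-1}}(w_k)$. Therefore
$$\Psi_k(w_k)=\Phi_k(w_k)\ge\Phi_{k-1}(w_k).$$

On $W$, the saddle operator of $g$ is within $\ell$ of its linearization at 0. By convexity of $h_{a_0}$ and the choice of $a_0$, we get $\Phi_0\ge-\eta\ell=-O(1)$ on $W$.

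By (5), $\nabla^2\Psi_k\succeq\eta t_kM$ on $W$. So the requirement in Algorithm 1 gives, for $k\ge2$,
$$\Psi_k(w_k)\ge\Psi_{k-1}(w_{k-1})+\tfrac12\eta t_{k-1}\|\Delta_k\|_M^2+\tau_{k-1}\langle B\Delta_{k-1},\Delta_k\rangle-\eta t_{k-1}\mu^2 .$$

For $k=2$ the term with $B$ is at least $-1$. For $k\ge3$ we bound it by Lemma 4.1. The squared norms are absorbed, because $\tau_{k-1},\tau_k\le\eta t_{k-1}$. Consecutive $\tau_k$ differ by a factor of at most 2. Writing $t=t_n\ge\mu^{-2}$ and summing, we obtain
$$\Psi_n(w_n)\ge-5\theta\sum_k\tau_kE(w_k)-O\big(t\mu^2\log(1/c)\big).$$

**The cut.** Let $L(v)$ be the linearization at $w_n$ of the convex function $\Phi_n(v)-\frac12\eta t\lambda\|v-p\|^2$. Then $p^+$ minimizes $L$ over $W$. For $v\in W$, the requirement at step $n$ gives
$$L(v)\ge\Psi_n(w_n)-\eta t\mu^2-\tau_n-3\eta t\lambda r^2 .$$
Since $\tau_n\le1$, $\theta\ge\mu$ and $\eta\lambda r^2=O(\theta\mu\log(1/c))$, it follows that
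$$\min_WL\ge-5\theta\sum_k\tau_kE(w_k)-O\big(t\theta\mu\log(1/c)\big).$$

On the other hand, strong monotonicity gives, for $w\in Z'$,
$$\langle F(w),u-w\rangle=-(1-5\theta)\langle F(w),w-z^*\rangle-5\theta\langle F(w),w\rangle\le-\tfrac\mu2\|w-z^*\|^2-5\theta E(w)+5\theta\mu .$$
Together with (6) and convexity, this yields
$$L(u)\le-\tfrac\mu2\sum_k\tau_k\|w_k-z^*\|^2-5\theta\sum_k\tau_kE(w_k)+6t\theta\mu .$$

The terms with $E$ are the same in both bounds. Hence $L(u)<\min_WL$ once $\|p-z^*\|\ge\delta_0$ for a suitable $\delta_0$ of the stated order.

In that case the segment $(p^+,u]$ lies in $Z'$ but misses $W$, so it misses $\mathbb B(p,r)$. Thus $\|p^+-p\|=r$ and $\langle p^+-p,u-p^+\rangle\ge0$. Expanding $\|p-u\|^2$ proves the lemma. ∎

## D Proof of Lemma 4.3

Call a VI on $W$ solved *accurately* if the expected residual is at most $c^a$, for a constant $a$ that may be prescribed. For $0\le i\le I$, a *level-$i$ operator* has the form
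$$H(v)=H_0(v)+\Lambda\sigma_i^2v+P_\nu v+\alpha(A_c-A_0)v .$$
Here $H_0$ is a known monotone affine map and $0\le\alpha c\le\Lambda\sigma_i/4$. The measure $\nu$ satisfies $\nu\ge\sum_{j<i}\gamma_j$ and $|\nu|\le\Lambda/4$, and it has $O(\Lambda/\sigma_i)$ atoms. One evaluation of $H$ thus costs $O(\Lambda/\sigma_i)$.

We show by induction that a level-$i$ VI can be solved accurately at cost $\tilde O(\Lambda\beta^{i+1})$.

**Inexact solves.** We analyze each iteration below with exact auxiliary solutions, and show that it contracts an error norm in root mean square. Every auxiliary operator is strongly monotone in a norm that is at least $c^{O(1)}$ times that error norm. By Lemma A.1(a), accurate solutions therefore add an error of at most $c^{a'}$ per step, for any prescribed $a'$. These errors sum geometrically.

Each iteration begins and ends with a frozen step. Its known part is obtained by replacing all Hessians by the one at 0, and the remainder is $O(\Lambda)$-Lipschitz. The first frozen step makes the residual, and hence the initial error, at most $c^{-O(1)}$. The last one turns a small distance into a small residual. The recursion has constant depth, so all exponents remain constant.

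**Level 0.** We have $\|S_s-S_0\|\le s$ and $\|A_c-A_0\|\le c$. So the unknown part of $H$ has norm at most $\Lambda/2$, and frozen steps contract by $1/2$.

**Acceleration.** Let $i\ge1$. Write $H=H_1+P+\lambda_i\mathrm{Id}$, where $P=P_\nu$, $\lambda_i=\Lambda\sigma_i^2$ and $H_1$ is monotone. Given $(z,v)$, let $v^+$ solve the VI for
$$w\mapsto H_1(w)+P\big(z+(w-z)/\beta\big)+\lambda_i\big(\beta w-(\beta-1)v\big),\tag{7}$$
and put $z^+=z+(v^+-z)/\beta$.

Let $d,e,d^+,e^+$ be the differences of $z,v,z^+,v^+$ from the solution for $H$. Then $e^+=\beta d^+-(\beta-1)d$. Adding the two variational inequalities gives
$$\beta\big(\|d^+\|_P^2+\lambda_i\|e^+\|^2\big)\le(\beta-1)\big(\langle Pd^+,d\rangle+\lambda_i\langle e^+,e\rangle\big).$$
So $(\|d\|_P^2+\lambda_i\|e\|^2)^{1/2}$ contracts by $1-1/\beta$, and $\tilde O(\beta)$ steps suffice.

Let $H'$ be the operator (7) multiplied by $\beta$. It meets all conditions for level $i-1$, except that $\nu$ has too many atoms.

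**Sampling.** Let $\sigma=\sigma_{i-1}$ and $G=P_{\gamma_{i-1}}+\Lambda\sigma^2\mathrm{Id}$. For $s\in[c,1]$, let $s'$ be the largest atom of $\gamma_{i-1}$ with $s'\le s$. Then
$$S_s/s\preceq S_{s'}/s'+\sigma\,\mathrm{Id}\preceq G/\sigma .$$

Put $\nu'=\nu-\sum_{j<i}\gamma_j$ and $P'=P_{\nu'}$. If $\nu'=0$, there is nothing to do. Otherwise, draw $n'=\lceil16\Lambda/\sigma\rceil$ independent points $s$ from the law $s\,d\nu'/|\nu'|$. Let $P_1,\dots,P_{n'}$ be the corresponding matrices $|\nu'|S_s/s$, and let $\hat P$ be their average. Then
$$\mathbb EP_j=P',\qquad0\preceq P_j\preceq\tfrac{n'}{16}G.\tag{8}$$

Given $w$, let $w^+$ solve the VI for $v\mapsto H'(v)+(\hat P-P')(v-w)$. This is a level-$(i-1)$ operator, since sampling preserves mass.

Let $e,e^+$ be the differences of $w,w^+$ from the solution for $H'$. The operator $H'-P'$ is $G$-strongly monotone, so
$$\|e^+\|^2_{G+\hat P}\le\langle(\hat P-P')e,e^+\rangle .$$
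By independence and (8),
$$\mathbb E\|e^+\|^2_{G+\hat P}\le\mathbb E\|(\hat P-P')e\|^2_{G^{-1}}\le\tfrac1{16}\|e\|_{P'}^2.\tag{9}$$

To pass from $\hat P$ to $P'$, let $w^{(1)}$ be the solution obtained when $P_1$ is replaced by 0. It is independent of $P_1$. Strong monotonicity and (8) give
$$\|w^+-w^{(1)}\|_G^2\le\frac{\|P_1(w^+-w)\|^2_{G^{-1}}}{n'^2}\le\frac{\|w^+-w\|_{P_1}^2}{16n'} .$$
Using (8) again, both $\|w^+-w^{(1)}\|_{P_1}$ and $\|w^+-w^{(1)}\|_{P'}$ are at most $\frac1{16}\|w^+-w\|_{P_1}$.

By independence, the error of $w^{(1)}$ has the same mean square in the seminorms of $P'$ and $P_1$. By symmetry, $\mathbb E\|e^+\|_{P_1}^2=\mathbb E\|e^+\|^2_{\hat P}$. The triangle inequality in $L^2$ and (9) now give
$$\big(\mathbb E\|e^+\|_{P'}^2\big)^{1/2}\le\tfrac98\big(\mathbb E\|e^+\|^2_{\hat P}\big)^{1/2}+\tfrac18\|e\|_{P'}\le\tfrac{13}{32}\|e\|_{P'} .$$
Hence $\mathbb E\|e^+\|^2_{G+P'}\le\frac14\|e\|^2_{G+P'}$. Repeating the step $\tilde O(1)$ times with fresh samples solves the VI for $H'$ accurately.

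The costs therefore satisfy $C_0=\tilde O(\Lambda)$ and $C_i\le\tilde O(\beta)(\Lambda\beta^i+C_{i-1})$. This proves the inductive claim.

**A step of Algorithm 1.** Put $\tau'=\tau_k/(\eta t_k)\le1$ and $a(w)=a_{k-1}+\eta\tau'(w-a_{k-1})$. The step asks for residual at most $\mu^2$ for the operator
$$w\mapsto\text{const}+\tau'\big(F(w)-Bw\big)+(\nabla h_{a(w)})(w)+\lambda w .$$
By (5), on $W$ its Jacobian is within $r+2r\ell+2\eta\ell\le\lambda/2$ of
$$\lambda\,\mathrm{Id}+P_\omega+\tau'(S_1+A_c)+\eta\tau'\omega([c,1])A_0 .$$
This matrix defines a level-$I$ operator. Frozen steps with this operator in the role of $H_0$ contract by $1/2$. Each takes one level-$I$ solve and one evaluation of cost $O(\Lambda/c)$. The total cost is $\tilde O(\Lambda\beta/c)$, and Markov's inequality bounds the failure probability. ∎

## E Proof of Theorem 4.1

We may assume that $\zeta$ is small and $\kappa$ is large. Call a quantity *negligible* if it is at most $\kappa^{-a'}$ for a constant $a'$ that may be prescribed.

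**Localization.** Suppose we know a point with residual at most $\mu R^2$. Increase $\rho$ so that $\rho R=\kappa\mu$, move this point to the origin, query its Hessian, and rescale. This gives the setting of Section 4.1 with $c=\kappa^{-1/8}$.

Take $\theta=\kappa^{-3\zeta}$ and $I=\lceil1/\zeta\rceil$. Apply Algorithm 1 successively $\lceil r^{-2}\rceil+1$ times, starting from $p=0$. By Lemma 4.2, some center lies within $\delta_0$ of $z^*$. Each call moves the center by at most $r$, and moves it closer to $u$ unless it is within $\delta_0$ of $z^*$. So the last center is within $\delta_0+r+10\theta\le\kappa^{-\zeta}/2$ of $z^*$.

By Lemma 4.3, this costs $\tilde O(\theta^{-3}c^{-7-1/I})=\tilde O(\kappa^{7/8+10\zeta})$ cheap queries. The failure probability is negligible.

**Recursion.** We claim the following for every fixed $j\ge0$. A problem with $\rho R/\mu\le\min\{\kappa,\kappa^{(j-1)\zeta}\}$ can be solved to negligible relative distance, with negligible failure probability, using $\tilde O(1)$ localizations, Hessians and frozen steps.

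If $\rho R/\mu\le1/2$, frozen steps around a single Hessian contract by $1/2$. This covers $j=0$.

For $j\ge1$, fix $z_0\in Z'$ and solve the problems $F(z)+\nu(z-z_0)$ in turn. Take $\nu=2^i\mu$ for $i=\lceil\log_2\kappa\rceil+1,\dots,-1$, and finally $\nu=0$. The first problem falls under the case just treated.

Given the solution for one value $\nu$, a frozen step makes its relative residual negligible. Its residual for the next value $\nu'$ is then at most $(\mu+\nu')R^2$, so localization applies. It returns a ball of diameter $\kappa^{-\zeta}R$ that contains the next solution. Apply the inductive hypothesis to the intersection of this ball with $Z'$. This proves the claim.

Take $j=\lceil1/\zeta\rceil+1$ and finish with a frozen step. One cheap query checks the residual, and we repeat the whole procedure if the check fails. Renaming $\zeta$ completes the proof. ∎

## F Proof of Theorem 4.2

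The operator $H_k$ is the saddle operator of a 1-strongly-convex-strongly-concave function on $Z$. Its Jacobian has Lipschitz constant $b_{k+1}\eta_k^2\rho\le4\alpha\rho$. On a ball of radius $R=2^iR_0$, its condition number is therefore at most $2^i\kappa$. By Theorem 4.1, the call with this radius has expected cost $O(2^im^{1+2\zeta})$ when $\zeta\le1/8$.

The accepted point $w$ is at distance at least $R/2$ from the boundary of the ball. Scaling a direction $u-w$ into the ball shows that, for all $u\in Z$,
$$\langle H_k(w),w-u\rangle\le\frac{R_0^2}{16}\Big(1+\frac{2\|u-w\|}{R_0}\Big)\le\tfrac14\|u-w\|^2+R_0^2.\tag{10}$$

Define $V_k(u)=b_k\langle F(z_k),z_k-u\rangle-\frac12\|u-z_0\|^2$. Then $V_0(v_0)=0$. For every $u\in Z$,
$$V_k(u)\le V_k(v_k)-\tfrac14\|u-v_k\|^2+R_0^2 .$$
This is immediate for $k=0$ and follows from (10) for $k\ge1$.

Next, $b_{k+1}(z_{k+1}-v_{k+1})=b_k(z_k-v_{k+1})$, and $z_{k+1}-z_k$ is a positive multiple of $v_{k+1}-z_k$. Monotonicity of $F$ therefore gives $V_{k+1}(v_{k+1})\le V_k(v_{k+1})$. Chaining these inequalities, for all $u\in Z$,
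$$V_T(u)\le(T+1)R_0^2-\tfrac14\sum_k\|v_{k+1}-v_k\|^2\le2D^2-\tfrac14\sum_k\|v_{k+1}-v_k\|^2 .$$

Maximizing over $u$ gives
$$\mathrm{res}(z_T;F,Z)\le\frac{5D^2}{2\alpha T^2}=\frac{20\rho D^3}{\kappa T^{5/2}}\le\epsilon .$$
Taking $u=z_T$ gives $\sum_k\|v_{k+1}-v_k\|^2\le10D^2$.

Let $v^*$ solve $\mathrm{VI}(H_k,Z)$. By Lemma A.1(a), the doubling stops once $R\ge4\|v^*-v_k\|$. By (10), $\|v^*-v_{k+1}\|\le2R_0$. So the final radius is $O(R_0+\|v_{k+1}-v_k\|)$.

By Cauchy–Schwarz, the factors $2^i$ over all calls sum to $O(T)$. The expected cost is thus $O(Tm^{1+2\zeta})$, and $T=O(1+m^{-16/35}Q^{2/5})$. Renaming $\zeta$ completes the proof. ∎

## G Proof of Lemma 5.1

We write $\lesssim$ for inequality up to an absolute constant. Since $\bar f(y,x)=-\bar f(x,y)$, concavity in $y$ follows from convexity in $x$.

Fix $j$ and use the numbering within $\mathcal W_j$. Write $e=e_j$, $b=b_{\mathcal W_j}$, $\xi=\xi_j$, $\xi'=\xi_j'$ and $\mathcal D(u)=\sum_i(u_i-u_{i+1})^2$. For $y\in\Sigma$ we have $\bar y\ge y_1\ge y_2\ge\cdots\ge0$.

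**The damping term.** Define
$$\pi_i=\bar y\quad(1\le i\le l),\qquad\pi_i=\frac1{2l}\sum_{k=1}^l(y_{i-k}-y_{i+k})\quad(i>l).$$
For any $u$, the bound $u_iu_{i-k}\le\frac12(u_i^2+u_{i-k}^2)$ gives
$$\sum_iy_i\chi_i(u)\ge\sum_iu_i^2\cdot\frac1l\sum_{k=1}^l\Big(y_{i-k}-\frac{y_i+y_{i+k}}2\Big).$$
The coefficient of $u_i^2$ is at least $\pi_i$ for $i>l$, and at least $-\bar y$ for $i\le l$. Hence
$$e(u,y)\ge\bar y\,\mathcal D(u)+q^{-2}\sum_i\pi_iu_i^2\ge0.\tag{11}$$

**Estimates during the switch.** Suppose $\xi,\xi'\le3$. Then $\bar x$, $\bar y$ and all entries in the window are at most $3\delta$. By monotonicity of $y$, we have $|\chi_i(y)|\lesssim\delta\pi_i$ for $i\ge1$, and $\sum_i\pi_i\lesssim l\delta$. The same holds for $x$. Since $l/q^2=q$,
$$|b(x,y)|\lesssim\delta^2,\qquad e(x,y)+e(y,x)\lesssim q\delta^3.\tag{12}$$

Fix a direction $u$ and let $s=\|u_{\mathcal B_j}\|/\sqrt n$, so that $|\bar u|\le s$. We have
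$$b(u,y)=\sum_{k\ge0}(y_{k+1}-y_k)(u_k+u_{k+1}),\qquad\sum_{k\ge0}|y_{k+1}-y_k|=2y_1 .$$
Comparing $u_k$ and $u_{k+1}$ with the next $q$ entries gives
$$(u_k+u_{k+1})^2\lesssim q\,\mathcal D(u)+q^{-1}\sum_{i=k+1}^{k+q}u_i^2 .$$
For $k=0$ we use $u_1^2\le\mathcal D(u)$ instead. Since $q\le l/2$, we also have $y_{\max(1,i-q)}-y_i\le4\pi_i$. Cauchy–Schwarz and (11) now yield
$$b(u,y)^2\lesssim q\delta\,e(u,y).\tag{13}$$

The quadratic form $e(\cdot,y)$ is positive semidefinite. By Cauchy–Schwarz and (12), its derivative at $x$ in direction $u$ is $\lesssim\sqrt{q\delta^3e(u,y)}$ in absolute value.

The map $x\mapsto e(y,x)$ is linear, and its derivative in direction $u$ is $e(y,u)$. By (11) and the bounds on $\chi_i(y)$,
$$|e(y,u)|\lesssim q\delta^2s+q^{-2}\delta\sum_i\pi_i|u_i|\lesssim q\delta^2s+\sqrt{q\delta^3e(u,y)}.\tag{14}$$

**Convexity.** Put $\Theta=\psi(\xi)^2\psi(\xi')^2$ and $\mathcal E=\Theta\,e(u,y)/\delta\ge0$. If $\xi\notin[1,3]$ or $\xi'>3$, the cutoff factors are locally constant in $x$. Then $\nabla^2_{xx}f_j[u,u]\ge2\mathcal E\ge0$.

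Otherwise, the first derivatives of $\Theta$ and of $\phi(\xi)\phi(\xi')$ in direction $u$ are $\lesssim\sqrt\Theta\,s/\delta$ in absolute value. For the second factor, this is because $\Theta=1$ wherever its derivative is nonzero. Their second derivatives are $\lesssim s^2/\delta^2$. The term with $\Omega$ contributes at least $C_0qs^2$. By (12)–(14),
$$\nabla^2_{xx}f_j[u,u]\ge2\mathcal E-Cs\sqrt{q\mathcal E}-Cqs^2+C_0qs^2 .$$
This is nonnegative for a large absolute constant $C_0$.

**Smoothness.** Averaging over $n$ entries has norm $n^{-1/2}$, and averaging over $l$ entries has norm $l^{-1/2}$. So the cubic form $e$ has norm $\lesssim n^{-1/2}+q^{-2}l^{-1/2}=2n^{-1/2}$.

Rescale the variables by $\delta\sqrt n$. Where $\xi,\xi'\le3$, the rescaled variables of $f_j$ have norm $O(1)$. There $f_j$ is $\delta^2n$ times a function with third derivative $O(1)$. Elsewhere only the term with $\Omega$ has a nonzero third derivative, and it obeys the same bound.

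Thus $\|\nabla^3f_j\|\lesssim1/(\delta\sqrt n)$. Each coordinate occurs in at most two of the $f_j$, so the same bound holds for $\bar f$. This proves part 1.

**The chain property.** Let $x,y$ vanish beyond index $k$. Derivatives of the radial factors with respect to a zero coordinate vanish. The forms $b$ and $\mathcal D$ couple only neighboring indices.

For $i$ beyond $k$ we have $\chi_i(x)=0$. The derivative of $\sum_{i'} y_{i'}\chi_{i'}(x)$ in $x_i$ vanishes too, because each of its terms has a factor with index at least $i$. The coefficient of $\bar y$ is nonzero only if $x$ is nonzero on $\mathcal W_j$, and then every index in $\mathcal B_j$ is at most $k$. The same statements hold with $x$ and $y$ exchanged. This proves the claim on first derivatives.

If $f_j$ involves an index above $k+2n$, then all its variables are zero. Near such a point $f_j$ is a cubic form, so its Hessian vanishes. This proves part 2.

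**The gap.** For small $c_0$ we have $1/\delta>3$. Near $(\mathbf1,\mathbf1)$, the function $\bar f$ is then $b_{\{1,\dots,T\}}-x_1+y_1$ plus the terms with $\Omega$. So each half of $\bar F(\mathbf1,\mathbf1)$ is minus the last unit vector, plus a vector of $\ell_1$-norm at most $10KC_0q\delta\sup\Omega'$. For small $c_0$ this norm is at most $1/4$, which proves part 3. ∎

## H Proof of Theorem 5.1

Choose $q\ge2$ with $N/K\le n=q^7\le128N/K$. After inserting dummy queries, the algorithm runs in $3K$ rounds, each with one Hessian query and $n$ cheap queries. We regard its output as the point of one further query.

**A polynomial chain.** For $\varphi\in C^3[-2,2]$, add its second-order Taylor polynomial at 0 to the threefold integral from 0 of a Bernstein polynomial of $\varphi'''$. This linear operation preserves $\varphi(0),\varphi'(0),\varphi''(0)$. It converges strongly to the identity on $C^3[-2,2]$ as the degree grows.

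Apply it to $\bar f$ in each variable. We get a polynomial $\tilde f$ that is arbitrarily close to $\bar f$ in $C^3([-2,2]^{2T})$. Because derivatives at 0 are preserved, the vanishing in Lemma 5.1(2) persists for derivatives in the coordinates above $k$. Hence, for every $k\ge0$:

**(P)** A monomial of $\tilde f$ with an index above $k+1$ has at least two factors with index above $k$. A monomial with an index above $k+2n$ has at least three such factors.

**The feasible set.** Take the complete $d$-ary tree of depth $T$. To the children of each non-leaf node, assign an orthonormal basis of $\mathbb R^d$. For large $d$, this can be done so that vectors of distinct nodes have inner products at most $d^{-1/3}$ in absolute value. Indeed, independent random bases work, by a union bound over $O(d^{2T})$ pairs.

Let $X=Y$ be the convex hull of 0 and the sums of these vectors along paths starting at the root. Then $\operatorname{diam}(X\times Y)\le4\sqrt T$ for large $d$.

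Choose a uniformly random root-to-leaf path, with vectors $V=[v_1,\dots,v_T]$. As $d\to\infty$, we have $V^\top V\to\mathrm{Id}$, and $V^\top X$ lies within $o(1)$ of $\Sigma$.

**The objective.** Let $\Gamma_1,\dots,\Gamma_p$ be tensors of orders $1,\dots,p$ on $\mathbb R^{2d}$ with independent standard Gaussian entries, where $p=\deg\tilde f$. Define
$$f(z)=\tilde f(V^\top x,V^\top y)+\frac\nu{\sqrt d}\sum_{j=1}^p\Gamma_j[z,\dots,z]+\frac{\|x\|^2-\|y\|^2}{160T}.$$

By the standard net argument, each $\Gamma_j$ has operator norm $O_p(\sqrt d)$ with probability $1-o(1)$. Choose the approximation error small, then $\nu>0$ small, and then $d$ large. By Lemma 5.1, the following hold with probability $1-o(1)$:

- $f$ is convex-concave on $X\times Y$, since the last term absorbs the perturbations;
- $\|\nabla^3f\|=O(qK/\sqrt n)$ on $X\times Y$;
- $\mathrm{Gap}(x,y)\ge1$ whenever $|\langle v_T,x\rangle|$ and $|\langle v_T,y\rangle|$ are at most $1/10$.

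For the last item, use $\mathrm{Gap}(z)\ge\langle F(u),z-u\rangle$, where both blocks of $u$ equal $\sum_iv_i$, together with Lemma 5.1(3).

**What queries reveal.** Discard the constant term and the known last term of $f$. What remains is described by a list of coefficient tensors. It is the sum of the noise and a signal, which has one rank-one tensor for each monomial of $\tilde f$.

For a subspace $E\subseteq\mathbb R^{2d}$, let $\mathcal S_o(E)$ be spanned by the product tensors that have at most $o$ factors in $E^\perp$ and all other factors in $E$. Let $E_t$ be the span of the points and directions in the first $t$ queries, so $\dim E_t\le2t$. Put $o_t=1$ for a cheap query and $o_t=2$ for a Hessian query.

The $t$-th answer is determined by the projection of the coefficient list onto $\mathcal S_{o_t}(E_t)$. We give the algorithm this entire projection. These projections commute, because the $E_t$ are nested. Let $\Pi_t$ be the projection onto the sum of the first $t$ subspaces.

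Put $k_0=0$. Let $k_t=k_{t-1}+1$ after a cheap query, and $k_t=k_{t-1}+2n$ after a Hessian query. Then $k_t\le9Kn<T$. Define
$$Y_t=\sqrt d\,\max_{i>k_{t-1}}\max\big\{\|\Pi_{E_t}(v_i,0)\|,\ \|\Pi_{E_t}(0,v_i)\|\big\}.$$
We claim that each $Y_t$ is bounded in probability, uniformly in $d$ and in the algorithm.

Given its parent, each $v_i$ is uniform on an orthonormal basis. So $\mathbb EY_1^2\le2T$.

Suppose the claim holds up to $t$. Let $\mathbb P$ be the true law. Let $\mathbb P_0$ be the law when all monomials with an index above $k_t$ are deleted from the signal. Under $\mathbb P_0$, the space $E_{t+1}$ is independent of the choices of the path after step $k_t$. Hence $\mathbb E_0Y_{t+1}^2\le2T(t+1)$.

Let $\vartheta$ be the deleted part of the signal, multiplied by $\sqrt d/\nu$. By (P), for each $s\le t$, every deleted monomial has more than $o_s$ factors with index above $k_{s-1}$. In each component of its projection onto $\mathcal S_{o_s}(E_s)$, at least one of these factors is projected onto $E_s$. Therefore
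$$\|\Pi_t\vartheta\|\le C\sum_{s\le t}Y_s,$$
with $C$ independent of $d$. So $\|\Pi_t\vartheta\|$ is bounded in probability under $\mathbb P$.

Condition on the path and on the seed of the algorithm. Each query observes fresh Gaussian coordinates in a subspace determined by the past. The likelihood ratio of the first $t$ observations is therefore
$$\mathcal L_\vartheta=\exp\big(\langle\Pi_t\vartheta,\Gamma\rangle-\tfrac12\|\Pi_t\vartheta\|^2\big),$$
where $\Gamma$ is the standardized noise under $\mathbb P_0$. We have $\mathcal L_\vartheta^2=\mathcal L_{2\vartheta}\,e^{\|\Pi_t\vartheta\|^2}$ and $\mathbb E_0\mathcal L_{2\vartheta}=1$. Cauchy–Schwarz and Markov's inequality give, for all $R,R'>0$,
$$\mathbb P(Y_{t+1}>R')\le\mathbb P(\|\Pi_t\vartheta\|>R)+e^{R^2/2}\,\frac{\sqrt{2T(t+1)}}{R'} .$$
Choosing $R$ and then $R'$ large proves the claim for $t+1$.

**Conclusion.** Apply the claim to the output. Its inner products with $(v_T,0)$ and $(0,v_T)$ tend to zero in probability, uniformly over algorithms. So for some fixed large $d$, with probability at least $0.9$ the function $f$ is admissible and the output has gap at least 1. By averaging, some fixed admissible $f$ has this property with probability at least $1/2$.

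Finally, rescale the domain to diameter at most $D$, and rescale the values so that the Hessian is $\rho$-Lipschitz. The gap becomes
$$\Omega\Big(\frac{\rho D^3}{T^{3/2}}\cdot\frac{\sqrt n}{qK}\Big)=\Omega\big(\rho D^3\,n^{-8/7}K^{-5/2}\big).$$

If there are no Hessian queries, take $T=N+1$ and $\tilde f=b_{\{1,\dots,T\}}-x_1+y_1$. The argument then uses only the first half of (P), which this quadratic satisfies. The resulting $f$ has a constant Hessian, so it can be multiplied by any positive number. ∎
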